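# Floer complexes of Lagrangian orbits of compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith studied a monotone Lagrangian $\mathrm{PU}(N-1)\subset(\mathbb{CP}^{N-2})^N$ and found vanishing and non-vanishing results for its Floer cohomology. We compute its Floer complex up to homotopy equivalence, and its Floer cohomology ring, over the universal coefficient ring. This determines the Floer cohomology for every commutative ring, relative spin structure, rank-one local system and $B$-field, and answers a question of Smith. The method also gives a new family of non-displaceable Lagrangians. We further prove the wide–narrow dichotomy for all monotone free Hamiltonian orbits, and remove the codimension bound from Smith's closed–open formula on flag manifolds.

## 1. Introduction

### 1.1 Setting

Lagrangians $L\subset X$ are closed, connected, oriented, spin and monotone. Free orbits carry the standard spin structure, given by the trivialisation $TL=L\times\mathfrak k$.

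A *weight* is a homomorphism $\rho:H_2(X,L;\mathbb Z)\to R^\times$, where $R$ is a commutative ring. Let $HF^*(L;\rho)$ be the cohomology of the pearl complex over $R[T^{\pm1}]$, $|T|=2$, in which trajectories of class $A$ are counted with the factor $\rho(A)T^{\mu(A)/2}$. Changing the relative spin structure, adding a rank-one local system and turning on a $B$-field are all changes of weight [S1, §§2.2, 2.3, 5.8].

Over a field $k$, we call $L$ *wide* if $HF^*(L;\rho)\cong H^*(L;k)[T^{\pm1}]$, and *narrow* if $HF^*(L;\rho)=0$.

Let $N\ge3$ and $n=N-1$. Smith's Lagrangian $L_N\subset X_N=(\mathbb{CP}^{n-1})^N$ is the zero set of the moment map of the diagonal $\mathrm{PU}(n)$-action. It is a free orbit. The group $H_2(X_N,L_N)$ has a basis $A_1,\dots,A_N$ of classes of Maslov index 2, so a weight is a tuple $\tau\in(R^\times)^N$. Relative spin structures correspond to tuples of signs $\varepsilon$. We write $e_j$ and $h_j$ for the elementary and complete symmetric polynomials.

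### 1.2 Previous results

Call $\varepsilon\in\{\pm1\}^N$ *$p$-exceptional* in the following cases:

- $p=2$ and $N$ is a power of 2;
- $p$ is odd, $N=p^r$, and all signs are equal;
- $p$ is odd, $N=2p^r$, and exactly half the signs are positive;
- $p=5$, $N=3$, and the signs are not all equal.

The best results I know of are these.

1. With weight $\varepsilon$ over a field of characteristic $p\ge 0$, $L_N$ is wide if $\varepsilon$ is $p$-exceptional and narrow otherwise. This is [S1, Theorem 1, §§5.4, 5.7], completed for $(N,p)=(3,5)$ in [S2]. Smith asks which representations of permutation groups arise on $HF^*$ in the wide cases [S1, §5.7].
2. $L_N$ is wide over $\mathbb C$ when $e_1(\tau)=\dots=e_n(\tau)=0$, and so is non-displaceable [S1, Theorem 2]. Smith also gives necessary equations for wideness over $\mathbb C$ and announces that they are sufficient [S1, §5.8]. I know of no published proof.
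3. For a homogeneous Lagrangian, the closed–open map $\mathcal{CO}^0$ on an invariant subvariety is a count of axial discs, provided that the codimension is at most the minimal Chern number $N_X^+$ of a holomorphic sphere [S1, Theorem 3]. This builds on Evans–Lekili [EL1].
4. Biran and Cornea conjectured that monotone Lagrangians are wide or narrow. They proved this when $H^*(L)$ is generated in degrees below the minimal Maslov number [BC2]. Certain copies of $\mathrm{PU}(n)$ with minimal Maslov number at least $2n$ are treated in [S2]. Away from torsion primes, a non-narrow free orbit split-generates summands of the Fukaya category [EL2].

### 1.3 New results

Let $P$ be a polynomial ring over $\mathbb Z$ on generators of degree 2. Given $E=(E_1,\dots,E_n)$ with $E_j\in P$ of degree $2j$, put
$$f_j=\binom nj b^j-E_j,\qquad \mathcal A(E)=P[b]/(f_1,\dots,f_n),$$
$$\mathcal K(E)=P[b]\otimes\Lambda(a_1,\dots,a_n),\qquad da_j=f_j,$$
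where $|b|=2$ and $|a_j|=2j-1$.

The Floer theory of $L_N$ is defined over $P=\mathbb Z[t_1,\dots,t_N]$, where $t_i$ records the class $A_i$ (see §2).

**Theorem 1.** *Let $E_j=e_j(t_1,\dots,t_N)$. There is an isomorphism of graded $P$-algebras*
$$HF^*(L_N;P)\cong P[b]\Big/\Big(\tbinom{N-1}{j}b^j-e_j(t):1\le j\le N-1\Big),$$
*and the pearl complex is $P$-linearly homotopy equivalent to $\mathcal K(E)$. Hence, for every commutative ring $R$ and weight $\tau$, the module $HF^*(L_N;\tau)$ is the cohomology of the complex obtained from $\mathcal K(E)$ by the base change $t_i\mapsto\tau_iT$.*

**Corollary 2.**

(a) *Over any field $k$, $L_N$ is wide for the weight $\tau$ if*
$$\prod_{i=1}^N(y-\tau_i)=y(y-\lambda)^{N-1}+c\quad\text{for some }\lambda,c\in\bar k,$$
*and is narrow otherwise.*

(b) *With relative spin structure $\varepsilon$ and $T=1$, the integral Floer cohomology of $L_N$ is $(\mathbb Z/p)^{2^{N-3}}$ if $\varepsilon$ is $p$-exceptional. It is zero if $\varepsilon$ is not exceptional for any prime.*

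(c) *Over any field, the stabiliser of $\tau$ in $S_N$ acts trivially on $HF^*(L_N;\tau)$.*

Thus for every $N$ and every algebraically closed field, the wide weights form a surface. For $N\ge4$, the weights previously proved to be wide all have $\lambda=0$. Over $\mathbb C$, part (a) confirms Smith's announcement. Part (c) answers his question. Smith's vanishing result also covers local systems of higher rank, which I do not treat here.

Next let $\mathrm{Fl}_n$ be the manifold of complete flags in $\mathbb C^n$. Over $\mathbb Z[s_1,\dots,s_{n-1},t_1,\dots,t_n]$, set $s_0=s_n=0$, $\Delta_{-1}=0$, $\Delta_0=1$ and
$$\Delta_i(w)=(w+s_i-t_i)\Delta_{i-1}(w)+s_{i-1}t_i\Delta_{i-2}(w).$$
Define $E'_j$ by $\Delta_n(w)=\sum_j(-1)^jE'_jw^{n-j}$.

**Theorem 3.** *For each $n\ge2$, the monotone manifold $Y_n=\mathrm{Fl}_n\times\mathrm{Fl}_n\times\mathbb{CP}^{n-1}$ contains a non-displaceable monotone Lagrangian free orbit of $\mathrm{PU}(n)$. Over $\mathbb Z[s,t]$, its Floer cohomology ring is $\mathcal A(E')$ and its pearl complex is homotopy equivalent to $\mathcal K(E')$.*

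The last two theorems concern general orbits.

**Theorem 4.** *Let $L$ be a monotone Lagrangian orbit of a Hamiltonian action of a compact connected group $K$ on a closed symplectic manifold $X$. Let $k$ be a field for which the orbit map $o:K\to L$ induces an injection $H^*(L;k)\to H^*(K;k)$. Then $L$ is wide or narrow for every weight over $k$.*

The hypothesis holds for free orbits over every field. By transfer, it also holds when the stabiliser is finite of order invertible in $k$. There is no condition on the minimal Maslov number or on torsion primes.

A disc is *axial* if it has the form $u(z)=e^{-i\xi\log z}u(1)$ with $\xi\in\mathfrak k$.

**Theorem 5.** *Let $L$ be a monotone Lagrangian orbit of a compact connected group $K$ acting holomorphically on a compact Kähler manifold $X$. Let $Z\subset X\setminus L$ be an invariant subvariety of pure complex codimension $c$. Assume:*

$(\ast)$ *for $1\le d\le c$, the genus-zero stable maps of Chern number $d$ that meet $Z$ all lie in an invariant subvariety $\Gamma_d$ of codimension greater than $c-d$.*

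*Then, for any $x\in L$,*
$$\mathcal{CO}^0(\mathrm{PD}[Z])=\sum_u\pm\rho([u])\,T^c\cdot1_L,$$
*where the sum is over axial discs of index $2c$ with $u(0)\in Z$ and $u(1)=x$. If $\dim K=\dim L$, all signs are positive for the standard spin structure.*

*If $X$ is a generalised flag manifold (products included), then $(\ast)$ holds for every $Z$.*

For example, on $Y_n$ Smith's formula covers codimensions 1 and 2, whereas Theorem 5 covers all codimensions. The inequality in $(\ast)$ is sharp. In Smith's counterexample on the three-point blow-up of $\mathbb{CP}^2$ [S1, §3.5], one has $c=2$ and $\Gamma_1$ of codimension 1.

**Method and credit.** The geometric input to Theorem 1 is Smith's list of closed–open relations, which he uses to prove vanishing. The new point is Proposition 8: together with the topology of $L$, these relations force the entire complex. Its proof is in the spirit of Borel's transgression theorem. Koszul complexes also appear for free orbits in [EL2], in a different role. Theorem 4 applies the symmetry principle of [BC1, §5.8] and [S1, Theorem 4] to a symplectomorphism of $X\times T^*K$. That map is a form of Weinstein's moment correspondence, which is also used in [EL2].

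## 2. Standard inputs

**Pearl theory.** We use the following facts from [BC1, BC2], with signs from [BC3]; see also [S1, §2]. They hold in geometrically bounded symplectic manifolds.

The pearl complex $C$ and its comparison maps deform their Morse counterparts by terms of positive Maslov index. There is a product $C\otimes C\to C$, which is a chain map, deforms the cup product, and is associative and unital on cohomology. Filtering by Maslov index gives the multiplicative Oh spectral sequence from $H^*(L)[T^{\pm1}]$ to $HF^*$. For closed $X$, the map $\mathcal{CO}^0:QH^*(X)\to HF^*$ is a unital ring map deforming restriction. These structures are natural under symplectomorphisms.

**Polynomial coefficients.** In Theorems 1 and 3, $X$ is a flag manifold, $K=\mathrm{PU}(n)$, and $L$ lies in a free open orbit of $G=\mathrm{PGL}_n(\mathbb C)$. The complement of this orbit is the zero set of the anticanonical section $\sigma$ obtained by wedging the generating vector fields. The index of a holomorphic disc $u$ is twice the number of zeros of $\sigma\circ u$ [S1, §3.1].

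Let the complement have $m$ irreducible components. The open orbit deformation retracts onto $L$. By Poincaré–Lefschetz duality, intersection with the components therefore identifies $H_2(X,L)$ with $\mathbb Z^m$.

Holomorphic discs have non-negative intersection numbers with the components. So do holomorphic spheres, because $X$ is homogeneous. By Gromov compactness, this persists for curves of bounded index when $J$ is close to the standard structure and the Hamiltonian perturbations are small. Only bounded indices occur in the operations above and in the homotopies that prove their properties. With such data, all of them are therefore defined over the monoid ring $P=\mathbb Z[\mathbb N^m]$. We write $HF^*(L;P)$ for the resulting cohomology.

The proof of Smith's closed–open formula [S1, §§2.4, 3.5] uses such data and works one homology class at a time. So for $Z$ invariant of codimension $c\le N_X^+$,
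$$\mathcal{CO}^0(\mathrm{PD}[Z])=\sum_u t^{[u]}\cdot1_L\quad\text{in }HF^*(L;P).\tag{1}$$
Here $u$ runs over the axial discs described in Theorem 5, and $t^{[u]}\in P$ is the monomial of the class $[u]$.

**The cohomology of $\mathrm{PU}(n)$.** Let $k$ be a field. Let $q$ be the largest power of $\operatorname{char}k$ dividing $n$, with $q=1$ in characteristic zero. Let $\bar b$ be the reduction of a generator of $H^2(\mathrm{PU}(n);\mathbb Z)=\mathbb Z/n$. By Borel and Baum–Browder [BB], $\bar b^{\,q-1}\neq0$, and as graded vector spaces
$$H^*(\mathrm{PU}(n);k)\cong k[\bar b]/(\bar b^{\,q})\otimes\Lambda(y_j:1\le j\le n,\ j\ne q),\qquad|y_j|=2j-1.\tag{2}$$

The hyperplane class pulls back to a generator of $H^2(\mathrm{PU}(n);\mathbb Z)$ under an orbit map $\mathrm{PU}(n)\to\mathbb{CP}^{n-1}$. This follows from the Serre spectral sequence, since the fibre $\mathrm U(n-1)$ has $H^2=0$.

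## 3. The relations determine the complex

In the next two lemmas, $P$ is a polynomial ring over $\mathbb Z$ or a field on finitely many generators of degree 2, and $P_+$ is its augmentation ideal. A *free complex* is a differential graded $P$-module $M$ that is free as a graded module, bounded below, and has finitely many generators in each degree. Write $\bar M=M/P_+M$.

**Lemma 6.** *Let $M$ be a free complex.*

(a) *If $H^i(\bar M)=0$ for $i<m$, then $H^m(M)\to H^m(\bar M)$ is an isomorphism.*

(b) *If $M$ or $\bar M$ is acyclic, then $M$ is contractible. In particular, a quasi-isomorphism of free complexes is a homotopy equivalence.*

*Proof.* (a) The filtration of $P_+M$ by the $P_+^iM$ is finite in each degree. Its quotients are sums of copies of $\bar M$ with degrees raised by $2i\ge2$. Hence $H^m(P_+M)=H^{m+1}(P_+M)=0$.

(b) If $M$ is acyclic, then so is $\bar M$, by (a) and induction on degree. An acyclic $\bar M$ is contractible, being a complex of free modules over a principal ideal domain. Lift a contraction to a $P$-linear map $h$ on $M$. The null-homotopic chain map $dh+hd$ is the identity modulo $P_+$, so it is invertible. Thus $M$ is contractible. For the last assertion, take the mapping cone. ∎

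**Lemma 7.** *Let $\Psi:M\to C$ be a map of free complexes, with $P$ defined over a field. Suppose that:*

1. *$\dim H^i(\bar M)=\dim H^i(\bar C)$ for all $i$;*
2. *$\bar\Psi_*$ is injective on the image of $H(M)\to H(\bar M)$.*

*Then $\Psi$ is a homotopy equivalence.*

*Proof.* Let $W$ be the cone of $\Psi$. Suppose inductively that $\bar\Psi_*$ is bijective in degrees below $m$. Then $H^i(\bar W)=0$ for $i<m-1$.

Let $v\in H^m(\bar M)$ lie in the kernel of $\bar\Psi_*$. It is the image of a class in $H^{m-1}(\bar W)$, and this class lifts to $H^{m-1}(W)$ by Lemma 6(a). By naturality of the connecting map, $v$ lifts to $H^m(M)$. So $v=0$ by hypothesis 2, and hypothesis 1 gives bijectivity in degree $m$.

Thus $\bar W$ is acyclic, and Lemma 6(b) applies. ∎

**Proposition 8.** *Let $C$ be the pearl complex of $L\cong\mathrm{PU}(n)$ over $P=\mathbb Z[\mathbb N^m]$, as in §2. Suppose that:*

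- *$b\in H^2(C)$ reduces to a generator of $H^2(\bar C)=H^2(L;\mathbb Z)$;*
- *$E_1,\dots,E_n$, with $|E_j|=2j$, is a regular sequence in $P\otimes k$ for every field $k$;*
- *$\binom nj b^j=E_j\cdot1_L$ in $H(C)$ for $1\le j\le n$.*

*Then the induced ring map $\varphi:\mathcal A(E)\to H(C)$ is an isomorphism, and $C$ is homotopy equivalent to $\mathcal K(E)$.*

*For a weight $\rho$ over a field $k$, $L$ is wide if the polynomials $\binom njb^j-E_j(\rho)\in k[b]$ have a common root in $\bar k$, and is narrow otherwise.*

*Proof.* Write $\mathcal A$ and $\mathcal K$ for $\mathcal A(E)$ and $\mathcal K(E)$. A subscript $k$ denotes tensor product with $k$. Let $\mathbf 1\in C$ be a cocycle representing the unit.

**Step 1: over a field.** Take $q$ as in (2). Since $(1+z)^n=(1+z^q)^{n/q}$ over $k$, we have $\binom nj=0$ unless $q\mid j$, and $\binom nq\ne0$. For $j\ne q$, define $g_j\in P_k$ by
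$$g_j=\begin{cases}-E_j,&q\nmid j,\\ \binom nj\Big(E_q\big/\binom nq\Big)^{j/q}-E_j,&q\mid j.\end{cases}$$
Then $g_j\equiv f_j$ modulo $f_q$. So $\mathcal K_k$ is isomorphic to the Koszul complex on $f_q$ and the $g_j$.

The $n$ homogeneous elements $E_q$ and $g_j$ generate the ideal $(E_1,\dots,E_n)$. Hence they form a regular sequence in any order. The polynomial $f_q$ has degree $q$ in $b$ and invertible leading coefficient. It follows that
$$H(\mathcal K_k)=\mathcal A_k=\bigoplus_{0\le i<q}b^i\,P_k/(g_j:j\neq q).$$
Consider the free complex
$$M=\Big(\bigoplus_{0\le i<q}P_k\,b^i\Big)\otimes\bigotimes_{j\ne q}\big(P_k\oplus P_k\,a_j'\big),\qquad da'_j=g_j,$$
with tensor products over $P_k$. It too has cohomology $\mathcal A_k$.

Each $g_j$ lies in $(f_1,\dots,f_n)$, so we may choose $\alpha_j\in C_k^{2j-1}$ with
$$d\alpha_j=g_j\mathbf 1.\tag{3}$$
Map the first factor of $M$ to $C_k$ by choosing cocycles representing the $b^i$. Map the factor indexed by $j$ by $1\mapsto\mathbf 1$ and $a'_j\mapsto\alpha_j$. These are chain maps. Multiply them in $C_k$, with any fixed order and bracketing. This gives a chain map $\Psi:M\to C_k$, which induces the natural map $\mathcal A_k\to H(C_k)$.

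The complex $\bar M$ has zero differential. By (2), it has the same graded dimension as $H(\bar C_k)=H^*(L;k)$. The image of $H(M)$ in $\bar M$ is spanned by $1,b,\dots,b^{q-1}$, and these map to linearly independent classes in $H^*(L;k)$. By Lemma 7, $\Psi$ is a homotopy equivalence. In particular, $\mathcal A_k\cong H(C_k)$.

Now specialise at a weight $\rho$. If some $g_j(\rho)\ne0$, then $M$ becomes acyclic. Otherwise its differential vanishes, and $L$ is wide by (2). Since $f_q$ always has a root in $\bar k$, the second case occurs exactly when the specialised $f_j$ have a common root. This proves the last assertion.

**Step 2: integral cohomology.** Let $C'$ be either $C$ or $\mathcal K$. In each degree it is a finitely generated free abelian group. By Step 1, $H(C'\otimes\mathbb F_p)=\mathcal A\otimes\mathbb F_p$ is concentrated in even degrees for every $p$.

By universal coefficients, $H(C')$ is free abelian and concentrated in even degrees, and the map $\mathcal A\to H(C')$ is an isomorphism modulo every prime. In each degree the cokernel therefore vanishes. The map then splits, so its kernel vanishes modulo every prime and is zero.

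Thus $\varphi$ is an isomorphism, $H(\mathcal K)=\mathcal A$, and $\mathcal A$ is torsion-free.

**Step 3: the integral chain map.** Left multiplication by $\mathbf 1$ is a quasi-isomorphism of $C$, so it has a homotopy inverse. Let $\beta$ be left multiplication by a cocycle representing $b$, followed by this inverse. Then $\beta$ is a $P$-linear chain map inducing multiplication by $b$. Since $nb=E_1\cdot 1_L$, there is a $P$-linear map $h$ with
$$dh+hd=n\beta-E_1.$$
Letting $b$ act by $\beta$ makes $C$ a differential graded module over $Q=P[b]$.

It suffices to find a $Q$-linear chain map $\Theta:\mathcal K\to C$ with $[\Theta(1)]=1_L$. Such a map induces $\varphi$, so it is a $P$-linear homotopy equivalence by Lemma 6(b).

First work over $\mathbb Q$. Then $q=1$, and Step 1 gives
$$\mathcal K_{\mathbb Q}\cong Q_{\mathbb Q}\otimes_{P_{\mathbb Q}}(M\oplus a_1M).$$
For $v\in M$, put $\Theta_{\mathbb Q}(v)=\Psi(v)$ and $\Theta_{\mathbb Q}(a_1v)=h\Psi(v)$, and extend $Q_{\mathbb Q}$-linearly. This is a chain map because
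$$dh\Psi(v)=(n\beta-E_1)\Psi(v)-h\Psi(dv)=\Theta_{\mathbb Q}(f_1v-a_1dv).$$
So there are $Q_{\mathbb Q}$-linear quasi-isomorphisms $C_{\mathbb Q}\leftarrow\mathcal K_{\mathbb Q}\to\mathcal A_{\mathbb Q}$.

Now filter $\operatorname{Hom}_Q(\mathcal K,C)$ by exterior degree. This is a finite filtration. The first page of its spectral sequence is $\operatorname{Hom}_{\mathbb Z}(\Lambda(a_1,\dots,a_n),\mathcal A)$, which is torsion-free.

After tensoring with $\mathbb Q$, the two quasi-isomorphisms identify this spectral sequence, from the first page on, with that of $\operatorname{Hom}_Q(\mathcal K,\mathcal A_{\mathbb Q})$. The latter complex has zero differential, since the $f_j$ annihilate $\mathcal A$.

By induction on the page, all differentials from the first page on vanish integrally: each one vanishes rationally and has torsion-free target. Hence the class $1\in\mathcal A$ in exterior degree zero survives. A cocycle representing it is the required $\Theta$. ∎

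## 4. Smith's Lagrangians

**Proof of Theorem 1.** Let $H_i$ be the hyperplane class of the $i$th factor. In $HF^*(L_N;P)$ put
$$\eta_i=\mathcal{CO}^0(H_i),\qquad b=\eta_1+\dots+\eta_N.$$
These classes commute. We rederive Smith's relations, keeping track of disc classes.

For $I\subset\{1,\dots,N\}$ with $2\le|I|\le N-1$, let $Z_I$ be the locus where the points indexed by $I$ are linearly dependent. Smith proves the following in [S1, §§5.2–5.3].

- The divisors $Z_I$ with $|I|=N-1$ are the components of the complement of the open orbit. They are dual to the basis $A_i$, where $i\notin I$.
- $\mathrm{PD}[Z_I]=h_{N-|I|}(H_i:i\in I)$.
- Exactly one axial disc contributes to (1) for $Z_I$, and its class is $\sum_{i\notin I}A_i$.

Quantum and classical products agree in degrees below $2n$. Writing $\eta_I=(\eta_i)_{i\in I}$, formula (1) gives
$$h_{N-|I|}(\eta_I)=\prod_{i\notin I}t_i.\tag{4}$$
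This also holds for $|I|=N$, trivially. It holds for $|I|=1$ by the quantum relation $H_j^n=\prod_{i\ne j}t_i$, since a line in the $j$th factor has class $\sum_{i\ne j}A_i$.

The case $|I|=N-1$ says that $\eta_i+t_i=b$. In particular, $b$ reduces to $H_i|_{L_N}$, which generates $H^2(L_N;\mathbb Z)$.

Let $1\le r\le n$ and $|I|=N-r$. Following [S1, §5.4], sort monomials by the set $J$ of variables outside $I$ that they involve. By (4),
$$h_r(\eta_1,\dots,\eta_N)=\sum_{J\subset I^c}\Big(\prod_{j\in J}\eta_j\Big)h_{r-|J|}(\eta_{I\cup J})=\prod_{i\notin I}(\eta_i+t_i)=b^r.$$
Inverting the generating series gives $\prod_i(1-\eta_iz)\equiv1-bz \pmod{z^N}$. Equivalently, $\prod_i(x-\eta_i)-x^n(x-b)$ is constant in $x$. Substituting $x=b-y$ shows that
$$\prod_i(y-t_i)-y(y-b)^n\quad\text{is constant in }y.$$
Comparing coefficients gives $\binom njb^j=e_j(t)$ for $1\le j\le n$.

The elementary symmetric polynomials form a regular sequence over every field, so Proposition 8 applies. ∎

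**Proof of Corollary 2.**

(a) The displayed identity says that $e_j(\tau)=\binom nj\lambda^j$ for $1\le j\le n$. This is the criterion in Proposition 8.

(b) Let $\mathfrak a\subset\mathbb Z[b]$ be the ideal generated by the $n$ elements $\binom njb^j-e_j(\varepsilon)$, and put $U=\mathbb Z[b]/\mathfrak a$. By Theorem 1, the integral Floer cohomology is the Koszul homology of these elements, so it is a $U$-module. The ring $U$ is finite over $\mathbb Z$, because the last generator is monic.

By (a), $L_N$ is wide over each residue field of $U$. By Smith's vanishing theorem (§1.2, item 1), $U=0$ unless $\varepsilon$ is $p$-exceptional for some $p$. In that case $p$ is unique and every residue field has characteristic $p$, so $U$ is a finite $p$-group. We claim that $U=\mathbb F_p$.

For $N=3$, the pair $(e_1,e_2)$ is $(\pm3,3)$ or $(\pm1,-1)$. Hence $U=\mathbb Z/(e_1^2-4e_2)$ is $\mathbb F_3$ or $\mathbb F_5$.

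For $N\ge4$, the prime $p$ divides $N$ and each of $e_1(\varepsilon),\dots,e_n(\varepsilon)$. So $n$ is invertible in $U$, we have $b=e_1/n\in pU$, and $U=\mathbb Z/p^m$ with $m\ge1$. If $m\ge2$, then $p^2$ divides $e_2,\dots,e_n$. We rule this out.

- If $p$ is odd, then $e_{N-N/p}=\pm\binom{p^r}{p^{r-1}}$, which is divisible by $p$ exactly once.
- If $p=2$ and $\ell$ of the signs are negative, then
$$\prod_i(1+\varepsilon_iz)\equiv(1+z)^N-2\ell z(1+z)^{N-1}\pmod4.$$
So $e_{N/2}\equiv2 \pmod 4$ when $\ell$ is even, and $e_{N-1}\equiv2\pmod 4$ when $\ell$ is odd.

This proves the claim, so $\mathfrak a$ is maximal. We may compute the Koszul homology in the two-dimensional regular local ring $\mathbb Z[b]_{\mathfrak a}$. There, an invertible linear change turns the $n$ generators into a regular system of parameters followed by $n-2$ zeros. The homology is therefore $\Lambda(\mathbb F_p^{\,n-2})$, which has dimension $2^{N-3}$.

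(c) We may assume that $L_N$ is wide, so that all $g_j(\tau)$ vanish. Let $\pi\in S_N$. It preserves the standard spin structure [S1, §5.5]. It acts on $C\otimes_Pk[t_1^{\pm1},\dots,t_N^{\pm1}]$ by a chain map $\pi^*$ that permutes the coefficients $t_i$ [S1, §4.2]. When $\pi$ fixes $\tau$, this map specialises to the action of $\pi$ on the ring $HF^*(L_N;\tau)$.

Write $\pi^*\mathbf 1-\mathbf 1=d\gamma$. The polynomials $g_j$ are symmetric, so by (3),
$$\pi^*\alpha_j-\alpha_j-g_j\gamma$$
is a cocycle of odd degree. It is exact, because the cohomology is a localisation of $\mathcal A_k$ and so lies in even degrees.

After specialising at $\tau$, each $\alpha_j$ is therefore a cocycle whose class is fixed by $\pi$. The class $b=\mathcal{CO}^0(\sum_i H_i)$ is also fixed. Since $\Psi$ is a homotopy equivalence, products of these classes span $HF^*(L_N;\tau)$. So $\pi$ acts trivially. ∎

## 5. Proof of Theorem 3

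**The orbit.** Write points of $Y_n$ as $(F,F',\ell)$, and consider the divisors
$$B_i=\{F_i+F'_{n-i}\ne\mathbb C^n\}\quad(1\le i<n),$$
$$D_i=\{F_{i-1}+\ell+F'_{n-i}\ne\mathbb C^n\}\quad(1\le i\le n).$$
Each is cut out by a determinant and is reduced and irreducible. Off their union, the two flags split $\mathbb C^n$ into $n$ lines, and $\ell$ has a non-zero component in each. So the complement of their union is a free $G$-orbit.

Put $\varpi_i=c_1(F_i^*)$, $\varpi'_i=c_1(F_i'^*)$ and $H=c_1(\ell^*)$. Then
$$[B_i]=\varpi_i+\varpi'_{n-i},\qquad[D_i]=\varpi_{i-1}+H+\varpi'_{n-i}.\tag{5}$$
These classes sum to $c_1(Y_n)$. Hence $\sigma$ vanishes to order exactly one along each divisor.

Take the homogeneous monotone Kähler form and the corresponding metric on the anticanonical bundle. The section $\sigma$ is $G$-invariant. By the Kempf–Ness argument, the moment map vanishes at a maximum point $x$ of $|\sigma|$. Hence $L=K\cdot x$ is a Lagrangian free orbit. It is monotone because $\pi_1(L)$ is finite. Let $s_i$ and $t_i$ be the variables dual to $B_i$ and $D_i$.

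**Discs of index two.** Let $\Sigma$ be one of these divisors. We claim that exactly one disc $u$ of index 2 has $u(0)\in\Sigma$ and $u(1)=x$. Any such disc is axial [S1, §3.4], so $u(z)=\xi(z)x$ for a homomorphism $\xi:\mathbb C^*\to G$ that maps $S^1$ into $K$.

For existence, take a small holomorphic disc $v$ transverse to $\Sigma$ at a general point $v(0)$. Its boundary is $\gamma\cdot x$ for a loop $\gamma$ in $G$. The loop group factorisation [PS, Chapter 8] gives $\gamma=g^{-1}\kappa$, where $\kappa$ is a based loop in $K$ and $g$ extends to a holomorphic map from the disc to $G$. Then $g\cdot v$ is the required disc.

For uniqueness, let $u=\xi x$ and $u'=\xi'x$ be two such discs. Since $\sigma\circ u$ has a simple zero at $0$, the infinitesimal action at $u(0)$ has corank one. So $G\cdot u(0)$ is open in $\Sigma$. The same holds for $u'(0)$, and the two orbits coincide because $\Sigma$ is irreducible.

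The map $(g,w)\mapsto g\,u(w)$ is a submersion along $w=0$. Near $z=0$ we can therefore write
$$u'(z)=g(z)\,u(w(z))=g(z)\,\xi\big(w(z)/z\big)\,u(z),$$
where $g$ and $w$ are holomorphic and $w$ has a simple zero at $0$. Thus $\xi'(z)\xi(z)^{-1}$ extends over $0$ as a map to $G$. It is unitary on $S^1$, so by reflection it extends to a holomorphic map $\mathbb{CP}^1\to G$. This map is constant because $G$ is affine, and it equals $1$ at $z=1$. Hence $u=u'$.

**The relations.** By the claim and (1), $\mathcal{CO}^0[B_i]=s_i$ and $\mathcal{CO}^0[D_i]=t_i$. Put $b=\mathcal{CO}^0(H)$, which reduces to a generator of $H^2(L;\mathbb Z)$, and put $x_i=\varpi_i-\varpi_{i-1}$. By (5),
$$\mathcal{CO}^0(x_i)=b+s_i-t_i.$$
Also by (5), the quantum parameters of the first flag factor are $q_i=s_it_{i+1}$.

Let $\mathcal J$ be the tridiagonal matrix with diagonal entries $x_i$, superdiagonal entries $q_i$ and subdiagonal entries $-1$. In $QH^*(\mathrm{Fl}_n)[y]$ one has $\det(y+\mathcal J)=y^n$ [GK, CF]. Applying $\mathcal{CO}^0$ and setting $w=y+b$ gives $\Delta_n(w)=(w-b)^n$. That is, $\binom njb^j=E'_j$.

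Setting $s=0$ turns $E'_j$ into $e_j(t_1,\dots,t_n)$. So $s_1,\dots,s_{n-1},E'_1,\dots,E'_n$ is a homogeneous regular sequence over every field, and hence so is $E'$. Proposition 8 now gives the ring and the complex.

**Non-displaceability.** Consider the nilpotent element $\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$ of $\mathfrak{sl}_2$ acting in the irreducible $n$-dimensional representation. It is tridiagonal, with diagonal entries $n+1-2i$, and opposite off-diagonal entries have product $-i(n-i)$. Hence the numbers $x_i=n+1-2i$ and $q_i=i(n-i)$ satisfy $\det(y+\mathcal J)=y^n$.

Take $b=n$, and define by descending induction
$$t_n=b-x_n,\qquad s_i=q_i/t_{i+1},\qquad t_i=b-x_i+s_i.$$
These numbers are all positive, so they define a weight over $\mathbb C$. For this weight $\Delta_n(w)=(w-b)^n$. By Proposition 8, $L$ is wide, and it is therefore non-displaceable [S1, §5.8]. ∎

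## 6. Proof of Theorem 4

The moment map $\nu:X\to\mathfrak k^*$ is constant on $L$, and its value there is fixed by the coadjoint action. Subtracting this value, we assume $\nu|_L=0$. Our sign convention is $d\langle\nu,\xi\rangle=-\omega(\xi_X,\cdot)$.

**Step 1: one symplectomorphism encodes the action.** Write $T^*K=K\times\mathfrak k^*$, with symplectic form $d\langle\zeta,\theta\rangle$, where $\theta=g^{-1}dg$. Put
$$\hat X=X\times T^*K,\qquad\hat L=L\times K.$$
Let $\mathrm{act}(x,g)=gx$. On tangent vectors $(v,g\xi)$ and $(v',g\xi')$, the forms $\mathrm{act}^*\omega$ and $\omega+d\langle\nu,\theta\rangle$ both take the value
$$\omega(v,v')+\omega(\xi_X,v')-\omega(\xi'_X,v)+\omega(\xi_X,\xi'_X).$$
It follows that
$$\Phi(x,g,\zeta)=(gx,\;g,\;\zeta-\nu(x))$$
is a symplectomorphism of $\hat X$. It preserves $\hat L$, on which it acts by $\phi(x,g)=(gx,g)$.

Every disc on $\hat L$ is homotopic to one in $X\times\{(1,0)\}$. Hence $\hat L$ is monotone, a weight $\rho$ for $L$ induces one for $\hat L$, and $\Phi$ preserves the weight of every disc.

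The map $\phi$ preserves orientation. Along $L\times\{1\}$, its derivative is block triangular with identity diagonal blocks. So $\phi$ changes the product spin structure by a class in $H^1(\hat L;\mathbb Z/2)$ that vanishes on $L\times\{1\}$, and hence on all disc boundaries. By [S1, §2.2], the orientations of the disc moduli spaces are unchanged.

**Step 2: the complex of $\hat L$.** Use product Morse data and $J_0=J\oplus J_K$, where $J$ is generic and $J_K$ is geometrically bounded. By exactness, all discs and spheres are constant in $T^*K$.

A moduli space of pearly trajectories with at least one disc is then the product of a pearly moduli space for $L$ with a space of parametrised Morse trajectories in $K$. In virtual dimension at most one it is regular. In a rigid trajectory of this kind, the $K$-component is constant.

Thus the pearl complex of $\hat L$ is the tensor product of the pearl complex of $L$ with the Morse complex of $K$. Its Oh spectral sequence is that of $L$ tensored with $H^*(K;k)$. The rigid trajectories are regular, and there are no degenerations in virtual dimension at most zero. So a small, generic, compactly supported perturbation $J_1$ of $J_0$ gives the same complex.

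**Step 3: $\Phi$ acts on the spectral sequence.** Some care is needed because $\Phi$ is not compactly supported. Only curves of area below a fixed bound occur in the complexes and comparison maps. By the monotonicity lemma for holomorphic curves, there is a compact set $V$ with the following property: if $J'=J_1$ on $V$, then every connected $J'$-curve within this area bound and with boundary on $\hat L$ lies in $V$.

Choose a compatible $J_2$ that equals $J_1$ on $V$ and equals $\Phi_*J_0$ outside a larger compact set. It defines the same complex as $J_1$. Pullback by $\Phi$ identifies this complex with the one defined by $\Phi^*J_2$ and the pulled-back Morse data. Since $\Phi^*J_2=J_0$ outside a compact set, the usual comparison map leads back to the original data.

The composite is a filtered chain map that induces $\phi^*$ on the first page.

**Step 4: the dichotomy.** If all differentials in the Oh spectral sequence of $L$ vanish, then $L$ is wide. Otherwise, write the first non-zero differential as $T^r\delta$, where $\delta:H^*(L;k)\to H^*(L;k)$. By Steps 2 and 3,
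$$(\delta\otimes1)\,\phi^*(v\otimes1)=\phi^*(\delta v\otimes1)\qquad\text{for all }v\in H^*(L;k).$$
Let $x=o(1)$, and let $\epsilon:H^*(L;k)\to k$ be restriction to $x$. Restricting the identity above to $\{x\}\times K$ gives
$$(\epsilon\delta\otimes1)\,\phi^*(v\otimes1)=o^*(\delta v).$$
Since $\delta\ne0$ and $o^*$ is injective, we have $\epsilon\delta\ne0$. As $\delta$ is homogeneous and $k$ is a field, the unit lies in the image of $\delta$. By multiplicativity the next page is zero, so $L$ is narrow. ∎

## 7. Proof of Theorem 5

In Smith's proof of the closed–open formula [S1, §3.5 and Appendix A], the bound $c\le N_X^+$ enters only through the following statement.

> $(\dagger)$ A holomorphic stable disc of index at most $2c$ that meets $Z$ is a single axial disc of index $2c$, and it meets $Z$ in the smooth locus.

Given $(\dagger)$, Gromov compactness shows that for nearby data the only contributing trajectories consist of one disc and output the unit. A cobordism identifies their count with the count of axial discs, and the sign computation is valid in any codimension. So it suffices to deduce $(\dagger)$ from $(\ast)$.

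The following two facts are proved in [S1, §3.4] without using the codimension bound.

1. A holomorphic disc meeting an invariant subvariety of codimension $c'$ has index at least $2c'$. This includes constant discs, because an invariant subvariety that meets $L$ is all of $X$.
2. A holomorphic disc of index $2c$ meeting $Z$ is axial and meets $Z$ in its smooth locus.

Let $u$ be a stable disc as in $(\dagger)$. By monotonicity, each non-constant component has positive index. If a disc component meets $Z$, then it carries all the index by fact 1, and fact 2 gives the conclusion.

Otherwise $Z$ is met by a tree of spheres, of total Chern number $d$ with $1\le d\le c$. This tree lies in $\Gamma_d$ and is attached to a disc component, which therefore meets $\Gamma_d$. By fact 1,
$$\mu(u)\ge2d+2\operatorname{codim}\Gamma_d>2c.$$
This is a contradiction, so $(\dagger)$ holds.

Finally, let $X$ be a flag manifold. The space of two-pointed genus-zero stable maps of Chern number $d$ is empty, or projective of pure dimension $\dim X+d-1$ [FP]. By homogeneity, all fibres of $\mathrm{ev}_1$ have dimension $d-1$. Hence
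$$\Gamma_d=\mathrm{ev}_2\big(\mathrm{ev}_1^{-1}(Z)\big)$$
is a $K$-invariant subvariety of dimension at most $\dim Z+d-1$. Its codimension is at least $c-d+1$, so $(\ast)$ holds. ∎
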